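\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\hW}{\hat{W}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\sk}{\mathfrak{c}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Int}{\mathrm{Int}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Entropies and the skeleton]{Comparing categorical and topological entropies through the skeleton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\phi$ be a compactly supported exact symplectic automorphism of a Weinstein manifold. Bae and Lee proved that the categorical entropy of $\phi$ on the wrapped Fukaya category is at most its topological entropy. We give a short proof that uses no Lefschetz fibration, no stop and no ranks of Floer groups. We show that the skeleton can be chosen to have finite volume, and deduce that the number of cocores needed to build a Lagrangian is at most a constant times its volume. Yomdin's theorem then gives the inequality.
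\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction}
Let $\hW$ be the completion of a Weinstein domain $W$, and let $\phi$ be a compactly supported exact symplectic automorphism of $\hW$. Two numbers measure how complicated the iterates of $\phi$ become. The \emph{topological entropy} $h_{top}(\phi)$ is the growth rate of the number of distinguishable orbits. The \emph{categorical entropy} $h_{cat}(\Phi)$ of \cite{DHKK} is attached to the auto-equivalence $\Phi$ that $\phi$ induces on the wrapped Fukaya category $\cW(W)$. It is the growth rate of the number of copies of a generator $G$ needed to build $\Phi^m(G)$. Bae and Lee \cite{BL} proved that
\begin{equation}\label{eqn main}
h_{cat}(\Phi)\le h_{top}(\phi).
\end{equation}

Their proof passes through ranks of Floer groups. Morphism spaces in $\cW(W)$ are usually infinite dimensional, so they first change the category. The steps are as follows.
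\begin{enumerate}
\item[(a)] A Lefschetz fibration, which exists by \cite{GP}, gives a stop $\Lambda$ such that $\cW(W,\Lambda)$ is smooth, proper and generated by thimbles \cite{GPSa}. (Another full stop would also do.)
\item[(b)] Stop removal \cite{GPSa} and the behavior of entropy under localization \cite{BCJKL} show that adding the stop does not change $h_{cat}$.
\item[(c)] By \cite[Theorem 2.6]{DHKK}, the entropy on $\cW(W,\Lambda)$ is the growth rate of partially wrapped Floer groups. One wrapping, uniform in $m$, turns these into ordinary Floer groups.
\item[(d)] A Crofton inequality adapted from \cite{CGG} bounds their ranks by volumes, and Yomdin's theorem \cite{Yom} bounds the growth of the volumes.
\end{enumerate}
The method of (d) was later applied to fixed point Floer homology by Kim and Kwon \cite{KK}, and Lee \cite{Lee} showed that the growth rate of that homology is at most $h_{cat}(\Phi)$. We know of no proof of \eqref{eqn main} in this generality other than that of \cite{BL}.

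In this paper we prove \eqref{eqn main} without steps (a), (b) and (c).

\subsection{Results}
Let $G$ be the direct sum of the Lagrangian cocores, and let $\delta(G,E)$ be the complexity of an object $E$ relative to $G$, see Definition \ref{def entropy}. Our main estimate involves no dynamics.

\begin{thm}[=Theorem \ref{thm volume}]\label{thm volume intro}
For a suitable Weinstein structure on $\hW$, obtained by a compactly supported exact change of the Liouville form, there is a constant $K$ such that every exact cylindrical Lagrangian $L$ satisfies
\[\delta(G,L)\le K\cdot\vol(L\cap W).\]
\end{thm}

\begin{proof}[Sketch of Proof]
The cocores generate $\cW(W)$, and a Lagrangian needs one cocore for each of its intersection points with the skeleton \cite{CDGG}. We average this number of points over small Hamiltonian perturbations of $L$. The average is at most a constant times the product of the volumes of $L\cap W$ and of the skeleton.

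The obstacle is that the top stratum of the skeleton is not compact, so its volume is not obviously finite. We slow down the Liouville flow in the stable directions of the subcritical handles. The backward flow then contracts all middle-dimensional volumes exponentially in the subcritical part of $W$, and the volume of the skeleton is bounded by a geometric series.
\end{proof}

Applying the estimate to the images of the cocores under $\phi^m$ gives the theorem of Bae and Lee.

\begin{thm}[=Theorem \ref{thm main}]
For every compactly supported exact symplectic automorphism $\phi$ of $\hW$, one has $h_{cat}(\Phi)\le h_{top}(\phi)$.
\end{thm}

\begin{remark}
Besides standard foundations, we quote two substantial theorems. One is Yomdin's. The other is generation by cocores, which is the usual reason why $h_{cat}(\Phi)$ is defined at all; we use it in the form in which it is proved in \cite{CDGG}. It concerns a single Lagrangian in general position and gives no bound on the number of intersection points. The proof in \cite{BL} also needs Yomdin's theorem, a generation theorem and an averaging argument. All the rest of (a)--(c) is replaced by two elementary lemmas on the Liouville vector field, Lemmas \ref{lem slow} and \ref{lem finite}.
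\end{remark}

\subsection{Structure of the paper}
Section \ref{sec prelim} fixes notation and states the quoted results. Section \ref{sec crofton} constructs a skeleton of finite volume and proves a Crofton inequality for it. Section \ref{sec main} proves the two theorems above.

\subsection{Acknowledgment}
Bounding an averaged intersection number by a volume goes back, in dynamics, to Arnold \cite{Arn}. We take the combination of such a bound with Yomdin's theorem from \cite{CGG,BL}, and Lemma \ref{lem crofton} is a variant of their inequalities. Intersections with the skeleton were used by Bai and C\^ot\'e \cite{BC} and by Hanlon, Hicks and Lazarev \cite{HHL} to bound the Rouquier dimension of $\cW(W)$. Stable manifolds of finite volume were studied for gradient flows by Harvey and Lawson \cite{HL}. The subanalytic skeleta of \cite{GPSb} offer another, less elementary, route to finite volume.

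\section{Preliminaries}\label{sec prelim}

\subsection{Weinstein manifolds}\label{subsec weinstein}
Let $\dim \hW=2n\geq 2$. We write $\lambda$ for the Liouville form, $\omega=d\lambda$, $Z$ for the Liouville vector field, $\psi^t$ for its flow, and $f$ for a Morse function for which $Z$ is gradient-like. A zero of $Z$ has index $k\le n$, and its stable manifold has dimension $k$. The zero is \emph{subcritical} if $k<n$. The \emph{skeleton} $\sk$ is the union of all stable manifolds. It is a compact $\psi^t$-invariant subset of $\Int(W)$. Let
\[S\subset\sk\]
be the union of the $n$-dimensional stable manifolds.

Take coordinates $v=(x,y,z)\in\R^k\times\R^k\times\R^{2n-2k}$ with the symplectic form $dx\wedge dy+\omega_{std}(z)$. For $a\in\R$ consider the Liouville vector field
\[Z_a=-a\,x\,\partial_x+(1+a)\,y\,\partial_y+\tfrac12\, z\,\partial_z .\]
Weinstein's \emph{standard} handle of index $k$ \cite{Wei} is modeled on
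\begin{equation}\label{eqn standard}
Z=Z_1,\qquad f=\mathrm{const}-\tfrac12|x|^2+|y|^2+\tfrac14|z|^2 .
\end{equation}

\begin{definition}
The Weinstein structure is \emph{ordered} if $Z$ is Morse--Smale and $\hW$ is obtained from a Weinstein subdomain $W^{sc}$, all of whose zeros are subcritical, by attaching standard handles $\mathcal H_1,\dots,\mathcal H_l$ of index $n$ and completing. We then write $C_i\subset\mathcal H_i$ for the core disk, so that $\partial C_i\subset\partial W^{sc}$. The \emph{cocore} $D_i$ is the unstable manifold of the zero in $\mathcal H_i$.
\end{definition}

By the usual normalizations, see \cite[Chapters 11 and 12]{CE} and \cite[Section 2.2]{CDGG}, one can add to $\lambda$ the differential of a compactly supported function, and change $f$, so that the structure is ordered and has the form \eqref{eqn standard} near each subcritical zero. The Morse--Smale condition is obtained there by a small perturbation away from the zeros.

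A change of $\lambda$ of this kind preserves $\omega$, the cylindrical end, and exactness of Lagrangians and of $\phi$. Hence it does not affect $\cW(W)$, $\Phi$ or either entropy. We always take $W$ large enough that its interior contains the supports of these changes and of $\phi$.

\subsection{Wrapped Fukaya category}
A \emph{Lagrangian} is a properly embedded exact Lagrangian submanifold of $\hW$ that is tangent to $Z$ outside a compact set. As an object, it carries whatever grading and pin data are in use, and the trivial local system of rank one. We write $\cW(W)$ for the triangulated closure of the wrapped Fukaya category. An isotopy through Lagrangians does not change the isomorphism class of an object \cite[Section 3]{GPS20}.

\begin{thm}[Chantraine--Dimitroglou Rizell--Ghiggini--Golovko]\label{thm generation}
For an ordered Weinstein structure, $D_1,\dots,D_l$ generate $\cW(W)$. More precisely, suppose that a Lagrangian $L$ meets $\sk$ in exactly $N$ points, all of which are transverse intersections with the interiors of the disks $C_i$. Then $L$ is isomorphic to a twisted complex with $N$ terms, each a shift of a cocore.
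\end{thm}

This is \cite[Theorem 1.1]{CDGG}, together with the proposition in \cite[Section 9]{CDGG} from which it is deduced; see also the outline in \cite[Section 1.2]{CDGG}. The $N$ terms are parallel copies of cocores, one through each intersection point. Surgery with them moves $L$ off the skeleton, and so produces a zero object. An independent proof of generation is given in \cite{GPSa}.

\subsection{Topological entropy}
Since $\phi$ is supported in $\Int(W)$, it preserves $W$, and $h_{top}(\phi)=h_{top}(\phi|_W)$ as in \cite{BL}. We write $\vol$ for the Riemannian volume of a submanifold in its own dimension. On the compact set $W$, a change of metric changes volumes by a bounded factor. The only property of $h_{top}$ that we need is the following \cite{Yom,Gro}.

\begin{thm}[Yomdin]\label{thm yomdin}
Let $\phi$ be a $C^\infty$ diffeomorphism of a compact manifold, and let $Y$ be a compact $C^\infty$ submanifold, possibly with boundary. Then
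\[\limsup_{m\to\infty}\frac1m\log\vol(\phi^m(Y))\le h_{top}(\phi).\]
\end{thm}

To work on a closed manifold, one may extend $\phi|_W$ by the identity to the double of $W$. This does not change its entropy.

\subsection{Categorical entropy}
\begin{definition}[\cite{DHKK}]\label{def entropy}
Let $G$ be a split-generator of a triangulated category, and let $\Phi$ be an auto-equivalence.
\begin{enumerate}
\item The \emph{complexity} $\delta(G,E)$ is the least $N\ge0$ such that $E$ is a direct summand of an iterated extension of $N$ shifts of $G$.
\item The \emph{categorical entropy} is $h_{cat}(\Phi)=\lim_{m\to\infty}\frac1m\log\delta(G,\Phi^m(G))$.
\end{enumerate}
\end{definition}

The limit exists and does not depend on $G$ \cite[Section 2]{DHKK}. The definition gives $\delta(G,E\oplus E')\le\delta(G,E)+\delta(G,E')$.

\section{Crofton's inequality for the skeleton}\label{sec crofton}

\subsection{A skeleton of finite volume}
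We first slow down the stable directions at the subcritical zeros.

\begin{lem}\label{lem slow}
After adding to $\lambda$ the differential of a compactly supported function, we may assume that the structure is ordered and that $Z=Z_{1/(2n)}$ in coordinates near each subcritical zero.
\end{lem}

\begin{proof}
Start with the normalization of Section \ref{subsec weinstein}, and work in a chart \eqref{eqn standard} contained in $\Int(W^{sc})$. For constant $a$ we have $\iota_{Z_a}\omega=\lambda+(1-a)\,d(x\cdot y)$.

Choose a smooth function $a(v)$ with values in $[\frac1{2n},1]$, equal to $\frac1{2n}$ near $0$ and to $1$ outside a small ball, such that $|v|\,|da|\le\frac1{16n}$. A slowly varying function of $\log|v|$ will do. Replace $\lambda$ by
\[\lambda+d\big((1-a(v))\,x\cdot y\big).\]
The new Liouville field is $Z_{a(v)}+R$, where $\iota_R\omega=-(x\cdot y)\,da$. Thus $|R|\le\frac{|v|}{16n}$, and $R=0$ near $0$. Since $|df|\le2|v|$,
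\[df(Z_{a(v)}+R)\ \ge\ a|x|^2+2(1+a)|y|^2+\tfrac14|z|^2-\tfrac1{8n}|v|^2\ \ge\ \tfrac1{8n}|v|^2 .\]
So the new field is still gradient-like for $f$. Do this at each subcritical zero, and then restore the Morse--Smale condition by a small perturbation in $\Int(W^{sc})$ away from the zeros.
\end{proof}

From now on we fix such a structure, and a Riemannian metric on $\hW$ that is Euclidean in these coordinates near the subcritical zeros.

\begin{lem}\label{lem finite}
$\vol(S)<\infty$.
\end{lem}

\begin{proof}
For a tangent $n$-plane $P$ with orthonormal basis $e_1,\dots,e_n$, put $\mathrm{div}_PZ=\sum_i\langle\nabla_{e_i}Z,e_i\rangle$. Let $J_P(t)$ be the factor by which $D\psi^{-t}$ multiplies $n$-dimensional volume on $P$. The first variation formula reads
\begin{equation}\label{eqn variation}
\frac{d}{dt}\log J_P(t)=-\mathrm{div}_{P_t}Z,\qquad P_t=D\psi^{-t}(P).
\end{equation}

On a small open neighborhood $U$ of the subcritical zeros, $\nabla Z$ is a diagonal matrix. At most $n-1$ of its diagonal entries equal $-\frac1{2n}$, and the others are at least $\frac12$. The trace of a symmetric matrix over an $n$-plane is at least the sum of its $n$ smallest eigenvalues. Hence, for every $n$-plane $P$ at a point of $U$,
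\begin{equation}\label{eqn trace}
\mathrm{div}_PZ\ \ge\ \frac12-\frac{n-1}{2n}\ =\ \frac1{2n}.
\end{equation}

A backward trajectory that starts in $W^{sc}$ stays in $W^{sc}$. On this compact set $f$ and $\mathrm{div}_PZ$ are bounded, and $df(Z)$ has a positive lower bound outside $U$. Since $f$ is monotone along the trajectory, the total time it spends outside $U$ is bounded, uniformly over all such trajectories. Therefore \eqref{eqn variation} and \eqref{eqn trace} give a constant $K_0$ with
\[J_P(t)\le K_0\,e^{-t/(2n)}\]
for all $t\ge0$ and all $n$-planes $P$ at points of $W^{sc}$.

Let $C=\bigcup_iC_i$ and $A=\bigcup_{0\le t\le1}\psi^{-t}(\partial C)\subset W^{sc}$. These are compact $n$-manifolds, and $S=C\cup\bigcup_{j\ge0}\psi^{-j}(A)$. So
\[\vol(S)\le\vol(C)+K_0\vol(A)\sum_{j\ge0}e^{-j/(2n)}<\infty.\qedhere\]
\end{proof}

\subsection{Crofton's inequality}

\begin{lem}\label{lem crofton}
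There is a constant $K>0$ with the following property. Every Lagrangian $L$ can be moved, by a compactly supported Hamiltonian isotopy, to a Lagrangian that meets $\sk$ only in $S$, transversely, and in at most $K\cdot\vol(L\cap W)$ points.
\end{lem}

\begin{proof}
Choose functions $H_1,\dots,H_d$ supported in $\Int(W)$ whose Hamiltonian vector fields span $T_p\hW$ at every point $p$ of the compact set $\sk$. For $s\in\R^d$ let $g_s$ be the time-one map of $\sum_js_jH_j$. It preserves $W$. The map
\[\Psi:\R^d\times\hW\to\hW\times\hW,\qquad\Psi(s,p)=(p,g_s(p)),\]
is a submersion along $\{0\}\times\sk$. Hence it is a submersion along $\overline B\times\sk$ for a small open ball $B\subset\R^d$ about $0$.

If $\Sigma$ is a stable manifold of dimension $k$, then
\[I_\Sigma=\{(s,p)\in B\times\Sigma\mid g_s(p)\in L\}\]
is the preimage of $\Sigma\times L$ in $B\times\hW$, so it is a manifold of dimension $d+k-n$. A point $s$ is a regular value of the projection $I_\Sigma\to B$ exactly when $g_s^{-1}(L)$ is transverse to $\Sigma$. By Sard's theorem, for almost every $s$ the Lagrangian $g_s^{-1}(L)$ is transverse to all stable manifolds. In particular it then misses those of dimension less than $n$.

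The number $N(s)=|g_s^{-1}(L)\cap S|$ is the cardinality of the fiber over $s$ of the projection $I_S\to B$. This is a map of $d$-manifolds that does not increase lengths, so the area formula gives
\begin{equation}\label{eqn area}
\int_BN(s)\,ds\le\vol(I_S).
\end{equation}

By the local form of a submersion, the compact set $\overline B\times\sk$ is covered by finitely many charts $\theta:(0,1)^{d-2n}\times V\to\R^d\times\hW$, where $V\subset\hW\times\hW$ is open, $D\theta$ is bounded, and $\Psi\circ\theta$ is the projection to $V$. These charts do not depend on $L$. The part of $I_S$ in such a chart lies in the image of
\[(0,1)^{d-2n}\times\big(V\cap(S\times(L\cap W))\big).\]
Summing over the charts, we obtain a constant $K_1$, independent of $L$, with
\begin{equation}\label{eqn product}
\vol(I_S)\le K_1\vol(S)\,\vol(L\cap W).
\end{equation}

By Lemma \ref{lem finite} we can fix a finite $K>K_1\vol(S)/\vol(B)$. By \eqref{eqn area} and \eqref{eqn product}, the mean of $N$ over $B$ is at most $K\cdot\vol(L\cap W)$. The set where $N$ is at most its mean has positive measure, so it contains an $s$ for which transversality holds. Then $g_s^{-1}(L)$ is the required Lagrangian.
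\end{proof}

\section{Categorical vs topological entropy}\label{sec main}
We keep the Weinstein structure of Lemma \ref{lem slow} and the constant $K$ of Lemma \ref{lem crofton}, and put $G=D_1\oplus\dots\oplus D_l$. If $l=0$, then $\cW(W)$ is zero and both theorems below are trivial. So assume $l\ge1$.

\begin{thm}\label{thm volume}
Every Lagrangian $L$ satisfies $\delta(G,L)\le K\cdot\vol(L\cap W)$.
\end{thm}

\begin{proof}
Lemma \ref{lem crofton} gives a Lagrangian $L'\cong L$ that meets $\sk$ in $N\le K\cdot\vol(L\cap W)$ points, all of them transverse intersections with $S$. The Liouville flow preserves $\sk$ and $S$, and carries each of these points towards a zero of index $n$. So for large $t$ the Lagrangian $\psi^t(L')\cong L$ meets $\sk$ in exactly $N$ points, transversely, in the interiors of the disks $C_i$.

By Theorem \ref{thm generation}, $L$ is isomorphic to a twisted complex whose $N$ terms are shifts of summands of $G$. Adding the complementary summand to each term exhibits $L$ as a direct summand of an iterated extension of $N$ shifts of $G$. Hence $\delta(G,L)\le N$.
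\end{proof}

\begin{thm}[Bae--Lee]\label{thm main}
Let $\phi$ be a compactly supported exact symplectic automorphism of $\hW$, and let $\Phi$ be the induced auto-equivalence of $\cW(W)$. Then
\[h_{cat}(\Phi)\le h_{top}(\phi).\]
\end{thm}

\begin{proof}
As noted in Section \ref{subsec weinstein}, our choice of Weinstein structure changes neither side. Let $Y=\bigcup_i(D_i\cap W)$, a disjoint union of compact $n$-disks. The object $\Phi^m(G)$ is the direct sum of the Lagrangians $\phi^m(D_i)$, and $\phi(W)=W$. Thus Theorem \ref{thm volume} gives, for every $m$,
\[\delta(G,\Phi^m(G))\le\sum_{i=1}^l\delta(G,\phi^m(D_i))\le K\cdot\vol(\phi^m(Y)).\]
Since $K$ does not depend on $m$, Theorem \ref{thm yomdin} yields
\[h_{cat}(\Phi)\le\limsup_{m\to\infty}\frac1m\log\vol(\phi^m(Y))\le h_{top}(\phi).\qedhere\]
\end{proof}

\end{document}
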